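\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sy}[1]{\la\!\la #1\ra\!\ra}
\newcommand{\cs}{\mathsf{C}}
\newcommand{\sn}{\mathsf{S}}
\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}

\title{Lifetime of the strongly coupled Mott insulator in an opening trap:
Exact density and entanglement profiles for adiabatic, moderate and sudden switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The evolution of a Mott insulator during the removal of a harmonic trap is derived from the many-body Schr\"odinger equation of the Hubbard chain. The particle number $N$ and the repulsion $U$ tend to infinity in any order. For any switching time $\tau_0\gg N$, however long, the density follows the instantaneous ground-state profile, also through the Mott transition, although the system is gapless. While the plateau exists, the excess energy per particle is $O(U^{-1}+N^{-1/2}+N/\tau_0)$. For moderate and sudden switching the density is given by a classical transport equation. These results yield the melting times of the plateau, the largest core that survives every monotone protocol, and the entanglement profile. Finally, a bound at finite $U$ and $N$ shows that the Mott core persists at all times, in any dimension, as long as the remaining trap is deep compared with the hopping.
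\end{abstract}

\section{Introduction}

Cold fermions in optical lattices realize the Hubbard model in a confining potential that can be varied during an experiment \cite{exp}. In equilibrium, a sufficiently tight trap produces a Mott plateau surrounded by metallic wings \cite{rigol}.

Karlsson, Verdozzi, Odashima and Capelle \cite{kvoc} followed this structure while the trap is switched off, using time-dependent density-functional theory in the adiabatic local-density approximation (ALDA). They found that the plateau persists long after the other regions have begun to move, and attributed this to a self-stabilization caused by the interaction. They also noted that the ALDA is inadequate for sudden switching. Sudden expansions have been studied by density-matrix renormalization and in experiments \cite{sudden}. For bosons, simulations of slow ramps show that Mott regions can obstruct mass transport \cite{bernier}, so adiabatic following cannot be taken for granted.

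Analytical work is of three kinds. At $U=\infty$ the charges move as free spinless fermions \cite{ogata}, whose behavior in traps is well understood \cite{free,scopa}. But the corrections act at a rate of order $1/U$, while a large cloud needs a time of order $N$ or more to rearrange. Generalized hydrodynamics \cite{ghd} treats finite $U$ and external forces. It postulates local equilibrium and describes times of order $N$. Rigorous adiabatic theorems that are uniform in the system size assume a spectral gap \cite{gap} or a weak perturbation of a thermal state \cite{glmp}. Neither assumption holds when a cloud with metallic wings changes its size.

This leaves a basic question without a controlled answer: {\em How long does the Mott plateau survive a given switch-off, and what holds it in place?}

We answer it at strong coupling, for all three switching regimes of \cite{kvoc}. The limiting profiles are the ones suggested by $U=\infty$. What is new is the proof that they hold with errors that are small uniformly in the size of the cloud and in the duration of the ramp. No gap or local equilibrium is assumed, and the spin state is arbitrary.

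\section{Methodology}

We take the hopping as the unit of energy and consider $N$ fermions on the infinite chain, with $U\ge2$ and
\begin{gather}
H(\tau)=T+UD+\lambda(\tau)V,\\
T=-\sum_jb_j,\quad b_j=\sum_\sigma(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.}),\quad
D=\sum_jd_j,\quad V=\sum_jx_j^2n_j.\nonumber
\end{gather}
Here $d_j=n_{j\ua}n_{j\da}$ counts doubly occupied sites (doublons) and $x_j=j/N$. The operator $\nu_j=n_j-2d_j$ projects on single occupation. A trap $kj^2/2$ corresponds to $\lambda=kN^2/2$.

The function $\lambda(\tau)\ge0$ is nonincreasing, and its initial value $\lambda_0$ is independent of $N$ and $U$. Since $T+UD$ is bounded at fixed $N$ and $V$ is diagonal, the evolution is well defined, keeps $\la V\ra$ finite, and obeys $d\la H\ra=\la V\ra\,d\lambda$.

The results are expressed through the classical Hamiltonian $h=-2\cos p+\lambda x^2$, with flow
\begin{equation}\label{flow}
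\dot x=2\sin p,\qquad \dot p=-2\lambda x.
\end{equation}
Phase-space integrals are taken with $dx\,dp/2\pi$, $|p|\le\pi$. The region $h<E$ has area $\omega(E)/\sqrt\lambda$, where
\begin{equation}
\omega(E)=\frac1\pi\int_{-\pi}^{\pi}(E+2\cos p)_+^{1/2}\,dp .
\end{equation}
Define $\mu=\mu(\lambda)$ by $\omega(\mu)=\sqrt\lambda$. Let $w_\lambda$ be the indicator function of the Fermi sea $h<\mu$, and let $e(\lambda)=\int hw_\lambda$, so that $e'(\lambda)=\int x^2w_\lambda$. The corresponding density is
\begin{equation}
\rho_\lambda(x)=\frac1\pi\arccos\frac{\lambda x^2-\mu}{2},
\end{equation}
continued by $1$ and $0$ where the argument leaves $[-1,1]$. It has a plateau, $\lambda x^2<\mu-2$, exactly when
\begin{equation}
\lambda>\lambda_c=\omega(2)^2=64/\pi^2 .
\end{equation}
This is the static threshold for spinless fermions \cite{free}. We assume $\lambda_0>\lambda_c$.

We measure the distance from equilibrium by $\Delta=\la H\ra/N-e(\lambda)$. The initial state can be any pure or mixed state with $\Delta\le\eta_0\le1$. Since $\la H\ra$ does not increase and $T\ge-2N$, at all times
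\begin{equation}\label{apriori}
\bar d:=\la D\ra/N\le C/U,\qquad \lambda\la V\ra\le CN .
\end{equation}
Constants $C$ never depend on $N$, $U$ or $\tau_0$. By {\em the limit} we mean any sequence along which $N\to\infty$, $U\to\infty$ and $\eta_0\to0$.

\section{Conserved charges and phase space}

A configuration without doublons is specified by the occupied sites and the ordered sequence of spins. Let $f_j$ be spinless fermions acting on the former \cite{ogata}. The operator $\beta_j=\nu_jb_j\nu_{j+1}$ conserves $D$ and acts on these configurations as $f_j^\dagger f_{j+1}$. Hence
\begin{equation}\label{nested}
[\beta_j,[\beta_{j+1},\dots[\beta_{j+m-2},\beta_{j+m-1}]\dots]]
\end{equation}
acts as $f^\dagger_jf_{j+m}$. Let $F_j^m$ be this local operator, set to zero when one of the sites $j,\dots,j+m$ holds a doublon. Put $F^0_j=\nu_j$ and $F_j^{-m}=(F^m_j)^\dagger$.

The first step is to show that each $F^m_j$ is close to a density that is {\em exactly} conserved at finite $U$.

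\begin{lemma}\label{charges}
For each $m\ge1$ there are translation-covariant, number-conserving operators $q^m_j$ and $J^m_j$ with
\begin{equation}\label{cont}
i[T+UD,q^m_j]=J^m_j-J^m_{j+1}.
\end{equation}
They are polynomials in $1/U$, and their range depends only on $m$. At $1/U=0$, their matrix elements between configurations without doublons are those of $F^m_j$ and of $iF^{m-1}_j-iF^{m+1}_{j-1}$, respectively.
\end{lemma}

The existence of local charges is due to Shastry \cite{shastry}, and explicit expressions are known \cite{fukai}. We need particular combinations of them. Identity (\ref{lax}) below is a unitary form of Shastry's Lax relation, which we verify directly.

\begin{proof}
{\em The Lax relation.} Put $u=U/2$, $\epsilon=1/u$ and $\mathcal H=\sum_j(b_j+u\nu_j)$, so that $T+UD=uN-\mathcal H$. For spin doublets write $(A,B)=\sum_\sigma(A_\sigma^\dagger B_\sigma+{\rm h.c.})$. With $\cs=\cos\vartheta$ and $\sn=\sin\vartheta$, let
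\begin{equation}\label{curve}
W_j=e^{i\varphi\nu_j},\quad B_j=e^{i\vartheta b_j},\quad \mathcal R_j=W_{j+1}B_j,\quad \sn/\cs^2=\epsilon\sin\varphi .
\end{equation}
The last equation makes $\vartheta=\epsilon\sin\varphi+\dots$ an odd power series in $\epsilon\sin\varphi$. Define
\[
\Gamma_j=(\cs-1)b_{j-1}+\sn(c_{j-1},ic_{j+1})+\cs(W_jc_jW_j^{-1},c_{j+1})-b_j-2\sn\sin\varphi\,\nu_j .
\]
We claim that
\begin{equation}\label{lax}
\mathcal R_j(\mathcal H+\Gamma_j)\mathcal R_j^{-1}=\mathcal H+\Gamma_{j+1}.
\end{equation}
Conjugation by $B_j$ sends $c_j$ to $\cs c_j-i\sn c_{j+1}$ and $c_{j+1}$ to $\cs c_{j+1}-i\sn c_j$. It therefore turns $(c_{j-1},\cs c_j+i\sn c_{j+1})$ into $b_{j-1}$, and $b_{j+1}$ into $\cs b_{j+1}+\sn(c_j,ic_{j+2})$. What remains of (\ref{lax}) is $B_jZ_+B_j^{-1}=Z_-$, where $\tilde u=u-2\sn\sin\varphi$ and
\begin{align*}
Z_+&=\cs(W_jc_jW_j^{-1},c_{j+1})+\tilde u\nu_j+u\nu_{j+1},\\
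Z_-&=\cs(c_j,W_{j+1}^{-1}c_{j+1}W_{j+1})+u\nu_j+\tilde u\nu_{j+1}.
\end{align*}
Introduce
\[
M_\sigma=n_{j\sigma}+n_{j+1,\sigma}-1,\quad \delta_\sigma=n_{j\sigma}-n_{j+1,\sigma},\quad I_\sigma=ic^\dagger_{j+1,\sigma}c_{j\sigma}+{\rm h.c.},
\]
and use $Wc_\sigma W^{-1}=e^{i\varphi(2n_{-\sigma}-1)}c_\sigma$. Apart from common terms that commute with $B_j$,
\begin{align*}
Z_\pm={}&\sin\varphi\sum_\sigma M_{-\sigma}(\cs I_\sigma\pm\sn\delta_\sigma)
\pm\cs\sin\varphi\,(\delta_\ua I_\da+I_\ua\delta_\da)\\
&-(u-\sn\sin\varphi)\,\delta_\ua\delta_\da .
\end{align*}
Conjugation by $B_j^{\pm1/2}$ fixes $M_\sigma$ and sends $\delta\to\cs\delta\pm\sn I$, $I\to\cs I\mp\sn\delta$. Apply the upper signs to $Z_+$ and the lower signs to $Z_-$. The two results can differ only in the sign of the terms odd in $\delta$. In the sum over $\sigma$ these terms cancel. The other odd term has the coefficient
\[
\cs\sin\varphi\,(\cs^2-\sn^2)-(u-\sn\sin\varphi)\cs\sn=\cs(\cs^2\sin\varphi-u\sn),
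\]
which vanishes by (\ref{curve}). This proves (\ref{lax}).

{\em A generating function.} A prime will denote $d/d\varphi$. Let
\[
Y_j=\mathcal R_j^{-1}\mathcal R_j'=iB_j^{-1}\nu_{j+1}B_j+i\vartheta'b_j .
\]
Differentiating (\ref{lax}) gives $[Y_j,\mathcal H+\Gamma_j]+\Gamma_j'=\mathcal R_j^{-1}\Gamma'_{j+1}\mathcal R_j$. Conjugate this successively, $O\mapsto\mathcal R_l^{-1}O\mathcal R_l$, for $l=j-1,j-2,\dots$ Each extension of the support to the left costs a commutator with $\vartheta b_l$. Thus $Y_j$ and $\Gamma_j'$ converge, as formal power series in $\epsilon$ with local coefficients, to limits $X_j$ and $A_j$. By (\ref{lax}) the term $\Gamma_j$ in the commutator moves to the left, and it drops out at every order. We obtain
\begin{equation}\label{gen}
[X_j,\mathcal H]=A_{j+1}-A_j .
\end{equation}

A term of order $\epsilon^n$ in $X_j$ contains $n$ factors $\sin\varphi$, one of which may be replaced by $\cos\varphi$. It acts on at most $n$ sites $l\le j$, and each $W_l$ multiplies it by $1$ or $e^{\pm i\varphi}$. It is therefore a trigonometric polynomial in $\varphi$ of degree at most $2n$.

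To obtain $\epsilon^me^{-2im\varphi}$, each power of $\epsilon$ must reach a new site $l$ and raise $\nu_l$. The coefficient of $\epsilon e^{-i\varphi}$ in $Y_j$ is $\frac i2(b_j+[b_j,\nu_{j+1}])$, and its part raising $\nu_j$ is $i\beta_j$. Each further step gives one half of the commutator with the part of $b_l$ that raises $\nu_l$. Of this part only $\beta_l$ contributes. Indeed, the rest also raises $\nu_{l+1}$, and the product of two operators raising $\nu_{l+1}$ vanishes. The coefficient of $\epsilon^me^{-2im\varphi}$ is therefore $i2^{1-m}$ times a translate of (\ref{nested}).

{\em Extraction of a local charge.} By the Vandermonde determinant, there is a linear combination $\ell$ of the derivatives of orders $0,\dots,4m$ at $\varphi=0$ that returns the coefficient of $e^{-2im\varphi}$ in every trigonometric polynomial of degree at most $2m$. The terms of order $\epsilon^n$ in $X_j$ and $A_j$ vanish at $\varphi=0$ to order at least $n-1$, so $\ell$ annihilates them for $n>4m+1$. It also annihilates the terms of $X_j$ with $n<m$.

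Apply $-i2^{m-1}\epsilon^{-m}\ell$ to (\ref{gen}) and translate. This gives (\ref{cont}) with a polynomial $q^m_j$ whose constant term is (\ref{nested}), and with a Laurent polynomial $J^m_j$. The sums are finite, so the identity holds at every $U$.

Because (\ref{nested}) commutes with $D$, the left side of (\ref{cont}) has no negative powers of $\epsilon$. The coefficients of such powers in $J^m_j$ are then local and translation invariant. They are multiples of the identity, and we discard them.

Finally, take the order $\epsilon^0$ of (\ref{cont}) between configurations without doublons. The commutator with $D$ does not contribute. The left side is $i[-\sum_l(f^\dagger_lf_{l+1}+{\rm h.c.}),f_j^\dagger f_{j+m}]$, which is the lattice divergence of $iF_j^{m-1}-iF^{m+1}_{j-1}$. This determines the current up to a constant, which we subtract.
\end{proof}

We now pass to phase space. A {\em symbol} is a real finite sum $a=\sum_ma_m(x)e^{imp}$. We associate with it
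\[
\sy a=\frac1N\sum_{j,m}a_m(x_j)\la F_j^m\ra,\qquad
Q_a=\frac1N\sum_{j,m}a_m(x_j)\la q_j^m\ra ,
\]
where $q^0_j=n_j$ and $q_j^{-m}=(q^m_j)^\dagger$. Let $\dot a=2\sin p\,\partial_xa-2\lambda x\,\partial_pa$. For smooth, compactly supported $a$ we have, uniformly in time,
\begin{equation}\label{motion}
Q_a=\sy a+O(\zeta),\qquad N\frac{dQ_a}{d\tau}=\sy{\dot a}+O(\zeta),\qquad
\zeta=\frac1U+\frac1N+\sqrt{\bar d}.
\end{equation}

To see this, sum (\ref{cont}) by parts, using the particle current for $m=0$. The trap contributes $(2\lambda x_j/N)\,i[\sum_l(l-j)n_l,q_j^m]+O(N^{-2})$ to $dq^m_j/d\tau$. Setting $1/U=0$ in the resulting local operators costs $O(1/U)$. Restricting such an operator $O$ to configurations without doublons changes its expectation by at most $2\|O\|(\sum_l\la d_l\ra)^{1/2}$, with $l$ in its support. By the Cauchy--Schwarz inequality the average of this error is $O(\sqrt{\bar d})$. The current then becomes the symbol $2\sin p\,e^{imp}$, and the commutator with $\sum_l(l-j)n_l$ becomes $-ime^{imp}$. This gives (\ref{motion}).

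The second ingredient is the Pauli principle for the $f_j$.

\begin{lemma}\label{pauli}
Let $a$ have locally Lipschitz coefficients. Suppose that for $|x|\ge R$ it has the form $\alpha(x)-c\cos p$ with $\alpha\ge c\ge0$. Then for every integer $1\le r\le N$,
\begin{equation}\label{bath}
\sy a\ge\int\min(a,0)-C\Big(\frac1r+\frac rN+r\bar d\Big).
\end{equation}
\end{lemma}

\begin{proof}
The region $|x|\ge R$ contributes at least $-C/N$, because $2|\la F^1_j\ra|\le\la\nu_j+\nu_{j+1}\ra$. Divide the rest into windows of $r$ sites. Drop the terms that connect different windows, freeze $x$ in each window, and insert the projector $P$ on its configurations without doublons. These steps cost the three error terms.

In each window the matrix $\gamma_{lj}=\la Pf_j^\dagger f_lP\ra$ satisfies $0\le\gamma\le1$. The window contributes $N^{-1}{\rm tr}\,\gamma\,\mathcal T(a)$, where $\mathcal T(a)$ is the $r\times r$ Toeplitz matrix of $a(x,\cdot)$. Since $\mathcal T(a)\ge\mathcal T(\min(a,0))$ and the latter is nonpositive, the trace is at least ${\rm tr}\,\mathcal T(\min(a,0))=r\int\min(a,0)\,dp/2\pi$.
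\end{proof}

Apply (\ref{bath}) to $\pm a$, with $a$ of compact support, and use (\ref{apriori}). Every subsequential limit of $\sy a$ then has the form $\int aw$ with $0\le w\le1$. We call $w$ a {\em limiting distribution}. The same construction applies to time integrals of $\sy a$.

\section{Results and Discussion}

\subsection*{The initial state}

The part of $b_j$ that involves a doublon has expectation at most $C\la n_j+n_{j+1}\ra^{1/2}\la d_j+d_{j+1}\ra^{1/2}$. Hence $\la T\ra/N=\sy{-2\cos p}+O(\sqrt{\bar d})$. Moreover, $\sy1=1-2\bar d$ and $\la V\ra/N\ge\sy{x^2}$. Writing $G=\sy{h-\mu}-\int(h-\mu)w_\lambda$, we find
\begin{equation}\label{energy}
G+\tfrac12U\bar d\le\Delta+C/U .
\end{equation}
For $\lambda>0$, the bound (\ref{apriori}) prevents mass from escaping to infinity. A limiting distribution therefore has $\int w=1$, and along its subsequence
\begin{equation}\label{coercive}
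\liminf\Delta\ \ge\ \int(h-\mu)(w-w_\lambda)=\int|h-\mu|\,|w-w_\lambda| .
\end{equation}
In particular, the initial limiting distribution is $w_{\lambda_0}$.

The true ground state is an admissible initial state, with $\eta_0=O(N^{-1/2})$. As a trial state, take windows of about $\sqrt N$ sites and fill the lowest standing waves in each with spin-up fermions, according to $\rho_{\lambda_0}$. The energy error is $O(1)$ per window.

Limiting distributions describe spatial averages. The next lemma gives the density site by site.

\begin{lemma}\label{sites}
Suppose that $w$ takes only the values $0$ and $1$ and that $\int w=1$. Let $\rho=\int w\,dp/2\pi$. Then $\int|\la n_{\lfloor Nx\rfloor}\ra-\rho(x)|\,dx\to0$.
\end{lemma}

\begin{proof}
Let $\gamma(x)$ be the matrix of Lemma~\ref{pauli} for the $r$ sites starting at $\lfloor Nx\rfloor$. It converges weakly in $x$ to $\mathcal T=\mathcal T(w)$. Since $\gamma^2\le\gamma$, on any bounded interval
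\[
\limsup\int{\rm tr}(\gamma-\mathcal T)^2dx\le\int{\rm tr}(\mathcal T-\mathcal T^2)\,dx .
\]
The right side is $o(r)$, by Parseval's identity and $w^2=w$. The diagonal entries show that the left side is at least $r\limsup\int|\la n_{\lfloor Nx\rfloor}\ra-\rho|^2dx$. Letting $r\to\infty$ gives local convergence. Both densities have integral one, so the convergence holds on the whole line.
\end{proof}

\subsection*{Adiabatic switching}

\begin{theorem}\label{adiabatic}
Let $\lambda(\tau)=\Lambda(\tau/\tau_0)$, where $\Lambda$ is a fixed nonincreasing $C^2$ function. Fix $s$ and consider the time $\tau=s\tau_0$.

(a) If $\Lambda(s)>\lambda_c$, then
\begin{equation}\label{rate}
\Delta\le C\eta,\qquad \frac1N\sum_j(\mu-2-\lambda x_j^2)_+\la1-\nu_j\ra\le C\eta,
\end{equation}
where $\eta=\eta_0+U^{-1}+N^{-1/2}+N/\tau_0$ and $C$ depends only on $\Lambda$ and $s$.

(b) If $\Lambda(s)>0$ and $\tau_0/N\to\infty$, then in the limit $\Delta\to0$ and $\la n_{\lfloor Nx\rfloor}\ra\to\rho_{\Lambda(s)}(x)$ in $L^1$.
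\end{theorem}

There is no upper bound on $\tau_0$. Integrating (\ref{motion}) over the ramp would give an error of order $\zeta\tau_0/N$, which can be arbitrarily large. We use instead the exact energy balance
\begin{equation}\label{balance}
\frac{d\Delta}{ds}=|\Lambda'|\Big(\int x^2w_\lambda-\frac{\la V\ra}N\Big),
\end{equation}
and use (\ref{motion}) only to bound its right side by $\Delta$. The errors then accumulate in $s$ and not in $\tau$. Closing an inequality for an excess quantity in this way is in the spirit of the relative entropy method \cite{yau}.

\begin{proof}[Proof of (a)]
For $\mu>2$ the Fermi contour $h=\mu$ consists of two mirror-image orbits of (\ref{flow}). The right one is $x(p)=[(\mu+2\cos p)/\lambda]^{1/2}$. Let $\bar v$ be the time average of $x^2$ on it. The function
\[
p\mapsto-\int_0^p\frac{x(p')^2-\bar v}{2\lambda x(p')}\,dp'
\]
is odd, periodic and analytic. Its quotient by $\sin p$ is thus an analytic function of $\cos p$, which we write as $g(x(p))$. Extend $g$ to an odd function of compact support, smooth in $x$ and $\lambda$, and put $a=g(x)\sin p$.

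By construction $\dot a=x^2-\bar v$ on both orbits. There $\nabla h\ne0$, and so
\[
|\dot a-x^2+\bar v|\le C_1|h-\mu|
\]
everywhere, uniformly for $\Lambda(s)\le\lambda\le\lambda_0$. The symbol $(C_1+1)(h-\mu)+x^2-\bar v-\dot a$ therefore has the sign of $h-\mu$.

Apply Lemma~\ref{pauli} to this symbol, with $r$ the integer part of $\min(\theta U,\sqrt N)$ and $\theta$ a small constant. We may assume $\theta U\ge1$, since otherwise (\ref{rate}) is trivial. As $w_\lambda$ is stationary, $\int\dot aw_\lambda=0$, and we get
\[
\int x^2w_\lambda-\frac{\la V\ra}N\le(C_1+1)G-\sy{\dot a}+C\Big(\theta U\bar d+\frac1{\theta U}+N^{-1/2}\Big).
\]
By (\ref{motion}), $\sy{\dot a}=(N/\tau_0)\,dQ_a/ds+O(\zeta+N/\tau_0)$, where the last term comes from the dependence of $a$ on $\lambda$. Also $\sqrt{\bar d}\le\theta U\bar d+1/(\theta U)$. For small enough $\theta$, all terms proportional to $U\bar d$ are absorbed by (\ref{energy}). Equation (\ref{balance}) becomes
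\[
\frac{d\Delta}{ds}\le|\Lambda'|\Big((C_1+1)\Delta-\frac N{\tau_0}\frac{dQ_a}{ds}+C\eta\Big).
\]
Both $Q_a$ and $\Lambda''$ are bounded. Gr\"onwall's inequality for $\Delta+(N/\tau_0)|\Lambda'|Q_a$ gives $\Delta\le C\eta$.

For the second bound let $\chi=(\mu-2-\lambda x^2)_+$. The symbol $h-\mu+\chi$ is nonpositive on the Fermi sea and equals $h-\mu$ outside it. Lemma~\ref{pauli} and (\ref{energy}) give $\int\chi-\sy\chi\le\Delta+C\eta$. Replacing the integral by its Riemann sum completes the proof.
\end{proof}

At $\lambda_c$ the two orbits merge into a separatrix, their period diverges, and the constants above blow up. Passing this point needs a separate argument.

\begin{proof}[Proof of (b)]
By (\ref{apriori}) and (\ref{balance}), $\Delta$ is uniformly Lipschitz on the interval of $s$ considered. Take a subsequence along which it converges uniformly, to a function that we again call $\Delta$. We may also assume that there is a limiting distribution $w(x,p,s)$, defined through time integrals.

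Test (\ref{motion}) against a smooth function of $s$. Since $N/\tau_0\to0$, we obtain $\int\dot aw=0$ for almost every $s$. Thus $w$ is constant on almost every orbit of (\ref{flow}).

Differentiating the area $\omega(E)/\sqrt\lambda$ shows that the average of $\lambda x^2$ on an orbit of energy $E$ is
\[
\xi(E)=\omega(E)/2\omega'(E).
\]
For $E>2$ this holds on both orbits, by symmetry. The weak limit of $\la V\ra/N$ is at least $\int x^2w$, and $\int w=\int w_\lambda=1$. Hence (\ref{balance}) gives
\begin{equation}\label{limitbalance}
\frac{d\Delta}{ds}\le|\Lambda'|\int x^2(w_\lambda-w)=\frac{|\Lambda'|}{\Lambda}\int\big(\xi(\mu)-\xi(h)\big)(w-w_\lambda).
\end{equation}
By part (a), (\ref{coercive}) and continuity, $\Delta=0$ as long as $\Lambda\ge\lambda_c$. Consider now $\Lambda<\lambda_c$, that is, $\mu<2$.

For $|E|<2$ one has $\omega'(E)=K(z)/\pi$, where $K$ is the complete elliptic integral with parameter $z=(E+2)/4$. Its Taylor coefficients are positive and decreasing, so $(1-z)K(z)$ decreases. It follows that $\xi(E)/(2-E)$ increases on $(-2,2)$. Together with $\xi\ge0$, this gives for all $E$
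\[
\big(\xi(\mu)-\xi(E)\big)\,{\rm sgn}(E-\mu)\le\frac{\xi(\mu)}{2-\mu}\,|E-\mu| .
\]
Now $w-w_\lambda$ has the sign of $h-\mu$, and $d\lambda/\lambda=d\mu/\xi(\mu)$. Equations (\ref{coercive}) and (\ref{limitbalance}) then yield $d\Delta/ds\le|d\mu/ds|\,\Delta/(2-\mu)$. In other words, $\Delta/(2-\mu)$ does not increase.

It remains to show that this ratio starts from zero. The function $\omega$ is H\"older continuous with exponent $1/2$, so the region $|h-\mu|<\kappa$ has area at most $C\sqrt\kappa$. By (\ref{coercive}), $\int|w-w_\lambda|\le\Delta/\kappa+C\sqrt\kappa$, and optimizing gives $C\Delta^{1/3}$. Since $w_\lambda$ has bounded support, the first inequality in (\ref{limitbalance}) gives $d\Delta/ds\le C|\Lambda'|\Delta^{1/3}$. Therefore $\Delta\le C(\lambda_c-\Lambda)^{3/2}$.

The divergence of $K$ is logarithmic, so $\lambda_c-\Lambda=O\big((2-\mu)|\log(2-\mu)|\big)$ as $\mu\uparrow2$. Thus $\Delta/(2-\mu)\to0$ at the transition, and $\Delta$ vanishes identically. This holds for every subsequence. At each fixed $s$, (\ref{coercive}) and Lemma~\ref{sites} now give the density.
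\end{proof}

In a slow ramp the plateau therefore lasts exactly until $\lambda=\lambda_c$. For the ramp $\Lambda(s)=\lambda_0[1-\sin(\pi s/2)]$ of \cite{kvoc}, its lifetime is
\begin{equation}
\tau_M=\frac{2\tau_0}\pi\arcsin\Big(1-\frac{64}{\pi^2\lambda_0}\Big).
\end{equation}

\subsection*{Moderate and sudden switching}

\begin{theorem}\label{vlasov}
Suppose that $\lambda(Ns)\to\Lambda(s)$ for almost every $s>0$, with jumps allowed. Let $w(\cdot,s)$ be $w_{\lambda_0}$ transported by the flow (\ref{flow}) with $\lambda=\Lambda(s)$. Then in the limit, at every time $\tau=Ns$,
\[
\la n_{\lfloor Nx\rfloor}\ra\to\rho(x,s)=\int w(x,p,s)\,\frac{dp}{2\pi}\quad\text{in }L^1 .
\]
\end{theorem}

\begin{proof}
By (\ref{motion}) and (\ref{apriori}), each $Q_a$ is uniformly Lipschitz in $s$. A diagonal subsequence therefore has a limiting distribution at every $s$. It satisfies $\frac d{ds}\int aw=\int\dot aw$ and starts from $w_{\lambda_0}$. The vector field (\ref{flow}) is divergence free and Lipschitz in $(x,p)$. Testing with functions transported along it shows that the only bounded weak solution is the transported Fermi sea. This solution takes the values $0$ and $1$, so Lemma~\ref{sites} applies.
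\end{proof}

Call the complement of the transported sea the holes. The plateau is the set of positions free of holes. Let $\mu_0=\mu(\lambda_0)$, and let $x_0=[(\mu_0+2)/\lambda_0]^{1/2}$ be the initial radius of the cloud.

{\em A core protected against every protocol.} The quantity $x^2+(2-2\cos p)/\Lambda$ is conserved at constant $\Lambda$, and it can only grow when $\Lambda$ decreases. For holes it is initially at least $x_0^2$. Hence, for every monotone switch-off,
\begin{equation}\label{core}
\rho(x,s)=1\qquad\text{whenever}\qquad x^2<x_0^2-4/\Lambda(s).
\end{equation}
This region cannot be enlarged. After a jump to a constant $\Lambda>4/x_0^2$, the hole starting at $(x_0,0)$ reaches $x^2=x_0^2-4/\Lambda$. After a jump to $0<\Lambda<4/x_0^2$, it passes through the center. So $4/x_0^2$ is the exact threshold above which no protocol can destroy the central plateau on this time scale. For a deep initial trap $x_0\to1/2$ and the threshold tends to $16$, which is $\pi^2/4$ times the adiabatic value $\lambda_c$.

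{\em Sudden release.} For $\Lambda=0$ the holes move with velocity $2\sin p$. The first one reaches the center when $s^2$ equals the minimum of $(\mu_0+2\cos p)/(4\lambda_0\sin^2p)$. The minimum occurs at $\cos^2p+\mu_0\cos p+1=0$, which gives
\begin{equation}
\tau_M=N\left(\frac{\mu_0+\sqrt{\mu_0^2-4}}{8\lambda_0}\right)^{1/2}.
\end{equation}

{\em Mott versus band insulator.} Both theorems admit a fully polarized initial state, which does not feel $U$. They therefore also describe each spin species of a noninteracting band insulator of $2N$ fermions, whose density is exactly $2\rho$ in the limit. At strong coupling the Mott insulator is thus neither more nor less stable than this band insulator. The interaction sets the height of the plateau. Its persistence is due to the remaining trap and to the travel time of the holes.

{\em Entanglement.} If the initial state is a pure spin singlet, it remains one. The reduced state of a site then has eigenvalues $\la1-\nu_j-d_j\ra$, $\la\nu_j\ra/2$, $\la\nu_j\ra/2$ and $\la d_j\ra$. Since the density converges site by site and $\bar d\to0$, the single-site entanglement entropy converges, locally in $L^1$, to
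\begin{equation}
\mathcal E(\rho)=-\rho\log_2(\rho/2)-(1-\rho)\log_2(1-\rho)
\end{equation}
in all three regimes. In this limit the local-density approximation for the entropy \cite{franca}, which \cite{kvoc} applied out of equilibrium, is exact. The Mott and vacuum regions are its local minima, with $\mathcal E=1$ and $\mathcal E=0$. Its maximum, at $\rho=2/3$, marks no change of phase.

\subsection*{Finite interaction and higher dimensions}

A weaker form of (\ref{core}) needs neither integrability nor a limit. Consider the same Hamiltonian on $\mathbb Z^d$, with $V=\sum_jv_jn_j$, $v_j=|j|^2/R^2$ and $R\ge1$. Let $N$ be the number of sites in the ball $|j|\le R$. Then $\lambda$ is the depth of the trap at the edge of the cloud.

\begin{theorem}\label{robust}
Let $\lambda_0\le U/2$, and start from a ground state. For every nonincreasing $\lambda(\tau)$ and at all times,
\begin{equation}
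\frac1N\sum_{|j|\le R/2}\la1-\nu_j\ra\le C\Big(\frac1{\lambda(\tau)^2}+\frac1{\lambda(\tau)R}\Big),
\end{equation}
where $C$ depends only on the dimension.
\end{theorem}

\begin{proof}
Write $H_\lambda$ for the Hamiltonian at a given $\lambda$, and $E_0$ for the initial energy. We first use the monotonicity argument of Callison et al.\ \cite{callison}. For a stepwise protocol, the quantity
\[
\la H_{\lambda_0}-E_0\ra/(\lambda_0-\lambda)-\la V\ra
\]
is conserved between steps. It cannot increase at a step, because $H_{\lambda_0}\ge E_0$. Just after the first step it equals $-\la V\ra_0$. Consequently
\begin{equation}\label{worst}
\la H_{\lambda(\tau)}\ra_\tau\le\la H_{\lambda(\tau)}\ra_0 .
\end{equation}
General protocols follow by approximation and lower semicontinuity.

Let $o_j$ project on the empty site, let $V_*=\sum_{|j|\le R}v_j$, and define
\[
\Xi=\sum_{|j|\le R}(1-v_j)o_j+\sum_{|j|>R}(v_j-1)n_j .
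\]
Since $n_j-1=d_j-o_j$, we have $V-V_*\ge\Xi-D$. Let $M$ count the empty sites in the ball and the fermions outside it. Separating the shell $|v_j-1|<\kappa\le1$ gives $M\le\Xi/\kappa+CN(\kappa+1/R)$.

The hopping on a bond $(j,l)$ outside the ball is bounded by $n_j+n_l$. On a bond inside the ball, it maps two singly occupied sites to a state containing a doublon. Its expectation is therefore at most $C\la o_j+o_l\ra+C\la d_j+d_l\ra^{1/2}$. There are $O(N/R)$ boundary bonds, so
\[
|\la T\ra|\le C_2\big(\la M\ra+\sqrt{N\la D\ra}+N/R\big).
\]
Choose $\kappa=2C_2/\lambda$. If this exceeds one, the theorem is trivial. Using $\lambda\le U/2$, we obtain in every state
\begin{equation}\label{lower}
\la H_\lambda\ra-\lambda V_*\ge\tfrac12\lambda\la\Xi\ra+\tfrac14U\la D\ra-CN(1/\lambda+1/R).
\end{equation}

Filling the ball with spin-up fermions shows that $E_0\le\lambda_0V_*$. Then (\ref{lower}) gives $U\la D\ra_0\le CN(1/\lambda_0+1/R)$. By (\ref{worst}) and $V\ge V_*-D$,
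\[
\la H_\lambda\ra_\tau\le E_0-(\lambda_0-\lambda)\la V\ra_0\le\lambda V_*+\tfrac12U\la D\ra_0 .
\]
A second use of (\ref{lower}) gives $\lambda\la\Xi\ra+U\la D\ra\le CN(1/\lambda+1/R)$ at time $\tau$. The theorem follows, since $1-\nu_j=o_j+d_j$ and $1-v_j\ge3/4$ for $|j|\le R/2$.
\end{proof}

\section{Thermalization, ground state, and TDDFT}

The results also bear on the long-time questions raised in \cite{kvoc}. By Theorem~\ref{adiabatic}, the condition $\tau_0\gg N$ suffices for the gas to follow the ground-state energy per particle and the ground-state profile, even across the Mott transition. On times of order $N$, by Theorem~\ref{vlasov}, the limiting distribution keeps the values $0$ and $1$ whatever energy the ramp has left in the gas. A Fermi distribution at positive temperature takes intermediate values, so the charges do not thermalize locally on this time scale.

The same theorem provides a benchmark for time-dependent density functionals. In the limit, the exact density after a sudden release has no oscillations of finite amplitude on the lattice scale. This supports the view of \cite{kvoc} that the strong oscillations seen there are produced by the ALDA.

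Three limitations should be kept in mind. The initial states considered here have no band-insulating core, which would require a trap depth of order $U$ and is present in the simulations of \cite{kvoc}. At fixed $U$, the error bounds do not vanish as $N\to\infty$. Finally, we have no convergence rate in Theorem~\ref{adiabatic}(b) or Theorem~\ref{vlasov}.

\section{Conclusions}

We have proved that (i) the strongly repulsive Hubbard chain follows its ground-state profile during any sufficiently slow opening of a harmonic trap, uniformly in the particle number and with no upper limit on the ramp time; (ii) for moderate and sudden switching, its density and entanglement profiles follow from a classical flow, which gives the lifetime of the Mott plateau and the optimal protected core; and (iii) at finite $U$ and in any dimension, the Mott core withstands every monotone switch-off for as long as the trap remains deep compared with the hopping.

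\begin{thebibliography}{99}
\bibitem{exp} R. J\"ordens et al., Nature {\bf 455}, 204 (2008); U. Schneider et al., Science {\bf 322}, 1520 (2008).
\bibitem{rigol} M. Rigol, A. Muramatsu, G. G. Batrouni and R. T. Scalettar, Phys. Rev. Lett. {\bf 91}, 130403 (2003).
\bibitem{kvoc} D. Karlsson, C. Verdozzi, M. M. Odashima and K. Capelle, {\em Dynamical self-stabilization of the Mott insulator}, arXiv:0905.1398.
\bibitem{sudden} F. Heidrich-Meisner et al., Phys. Rev. A {\bf 78}, 013620 (2008) and arXiv:0903.2017; L. Vidmar et al., arXiv:1305.5496; S. Scherg et al., arXiv:1805.10990.
\bibitem{bernier} J.-S. Bernier, D. Poletti, P. Barmettler, G. Roux and C. Kollath, arXiv:1111.4214.
\bibitem{ogata} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41}, 2326 (1990).
\bibitem{free} L. Pezz\`e et al., Phys. Rev. Lett. {\bf 93}, 120401 (2004); M. Rigol and A. Muramatsu, Phys. Rev. A {\bf 70}, 043627 (2004).
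\bibitem{scopa} S. Scopa and D. Karevski, arXiv:1706.00723.
\bibitem{ghd} O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X {\bf 6}, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. {\bf 117}, 207201 (2016); B. Doyon and T. Yoshimura, SciPost Phys. {\bf 2}, 014 (2017); E. Ilievski and J. De Nardis, Phys. Rev. B {\bf 96}, 081118 (2017).
\bibitem{gap} S. Bachmann, W. De Roeck and M. Fraas, Commun. Math. Phys. {\bf 361}, 997 (2018); D. Monaco and S. Teufel, arXiv:1707.01852; J. Henheik and S. Teufel, arXiv:2012.15239.
\bibitem{glmp} R. L. Greenblatt, M. Lange, G. Marcelli and M. Porta, arXiv:2211.16836.
\bibitem{shastry} B. S. Shastry, Phys. Rev. Lett. {\bf 56}, 2453 (1986); J. Stat. Phys. {\bf 50}, 57 (1988).
\bibitem{fukai} K. Fukai, arXiv:2301.03621.
\bibitem{yau} H.-T. Yau, Lett. Math. Phys. {\bf 22}, 63 (1991).
\bibitem{franca} V. V. Fran\c{c}a and K. Capelle, Phys. Rev. Lett. {\bf 100}, 070403 (2008).
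\bibitem{callison} A. Callison, M. Festenstein, J. Chen, L. Nita, V. Kendon and N. Chancellor, arXiv:2007.11599.
\end{thebibliography}

\end{document}
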